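\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}
\title{Sharp Bounds for the Components and Double Curves\\ of Stable Limits of Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable curve of genus $g$ has at most $2g-2$ components and at most $3g-3$ nodes. We prove the corresponding sharp bounds in dimension two. A stable limit of surfaces of general type with invariants $K^2$, $c_2$ and $\chi$ has at most $c_2$ components, at most $12\chi$ double curves, and at most $K^2+\chi$ zero-dimensional log canonical centers on those curves. Nothing is assumed about the singularities or the Cartier index of the limit. A Gorenstein limit with $12\chi$ double curves is glued from planes and quadrics.

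In particular, a stable limit of surfaces with $p_g=0$ has at most twelve double curves and at most $12-K^2$ components. The first number is attained for $K^2=8$. The second is attained for $K^2=6,7,8$, in the case $K^2=7$ by a limit of Inoue surfaces.
\end{abstract}

\section{Introduction}

Minimal complex surfaces of general type with $p_g=0$ satisfy $1\le K^2\le 9$, and they are far from being classified. The first ones with $K^2=7$ were found by Inoue \cite{In}. Chen and Shin \cite{CS} characterize these by the fixed curves of an involution. Most other results on surfaces with $p_g=0$ and $K^2=7$ also start from an automorphism (see \cite{CSZ}). One would like constraints that hold on every component of the moduli space, including those not yet discovered. In this article we obtain such constraints at the boundary, for all values of the invariants.

The moduli space of surfaces of general type is compactified by stable surfaces (\cite{KSB,Al}). Boundedness shows that only finitely many combinatorial types of limits occur, but does not say which. Explicit work has concentrated on isolated singularities (see \cite{Lee,RU,FRU}). For reducible surfaces, the volume estimates of Koll\'ar \cite{Ko94} and of Liu and Shokurov \cite{LS} bound the number of components by $1764K^2$ and $462K^2$ respectively.

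For curves the answer is exact: there are at most $2g-2$ components and at most $3g-3$ nodes. We show that for surfaces these two numbers become $c_2$ and $12\chi=K^2+c_2$. A \emph{double curve} of a stable surface is an irreducible component of its non-normal locus. A \emph{corner} is a zero-dimensional log canonical center on that locus, for example a normal crossing triple point.

\begin{thm}\label{thm:main}
Let $X$ be a stable limit of minimal surfaces of general type with invariants $K^2$, $c_2$ and $\chi$. Then
\begin{enumerate}[\upshape (a)]
\item $X$ has at most $c_2$ irreducible components;
\item $X$ has at most $12\chi$ double curves;
\item $X$ has at most $K^2+\chi$ corners.
\end{enumerate}
For every $\chi\ge 1$ there is a stable limit attaining all three bounds.
\end{thm}

The main assertion is (b). We prove it in the stronger form \eqref{eq:strong}, which also controls the genera of the double curves and the number of special points on them. The theorem fails for stable surfaces that are not limits: some of these have $K^2=1$ and $\chi=0$ (see \cite{FPR}).

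A stable curve with $3g-3$ nodes is glued from lines with three marked points. The next theorem is the analogue for Gorenstein surfaces.

\begin{thm}\label{thm:equality}
Let $X$ be a Gorenstein stable limit with $12\chi$ double curves. Then its normalization is the disjoint union of $2c_2-K^2$ planes and $K^2-c_2$ smooth quadrics. The conductor consists of four lines on each plane and of six lines on each quadric. In particular $6\chi\le K^2\le 8\chi$.
\end{thm}

When $p_g=0$, the bound on double curves is independent of $K^2$, and the bound on components decreases as $K^2$ grows.

\begin{thm}\label{thm:pg0}
A stable limit of surfaces of general type with $p_g=0$ has at most $12-K^2$ components, at most $12$ double curves and at most $K^2+1$ corners. For $K^2=8$ all three bounds are attained. The first bound is also attained by a limit of Inoue surfaces with $K^2=7$ and by a limit of Burniat surfaces with $K^2=6$.
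\end{thm}

These results do not classify the smooth surfaces, and we do not know whether the bounds of Theorem~\ref{thm:pg0} are attained when $K^2\le 5$.

Here is an outline of the proof. In Section~\ref{sec:counts} we compare $X$ with a nearby fiber in two ways. The Euler number bounds the number of components plus the number of pinch points by $c_2$ (Proposition~\ref{prop:euler}). This rests on the fact, proved in Section~\ref{sec:milnor}, that no Milnor fiber of the family has negative Euler number. The canonical and bicanonical sheaves then bound the double curves in terms of $K^2$ and the same two numbers (Proposition~\ref{prop:double}). In Section~\ref{sec:proof} the two estimates add up to $12\chi$ by Noether's formula, and we construct the examples.

The closest earlier work is that of Y.~Lee \cite{Lee}, who applies the orbifold Bogomolov--Miyaoka--Yau inequality to relatively minimal degenerations. Part (a) can be reached along those lines, and we claim no priority for it; what (b) needs is its refinement by pinch points. Part (c) is a by-product of a standard vanishing theorem. For Gorenstein surfaces, Proposition~\ref{prop:double} comes down to the non-negativity of the sectional genus (compare \cite{LR}), and the point here is that it survives for limits of any index. Degenerations of Burniat surfaces are classified by Alexeev and Pardini \cite{AP}, so that case of Theorem~\ref{thm:pg0} is not new. The constructions in Section~\ref{sec:proof} follow Mumford \cite{Mu} and Mikhalkin \cite{Mi}.

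\paragraph{Notation and conventions}
We work over $\CC$. A stable surface is a connected projective surface with semi-log-canonical singularities and ample canonical class. It is a \emph{stable limit} if it is the central fiber $X=X_0$ of a flat projective family $f\colon\X\to\mathbb{D}$ over a disc, where $K_\X$ is $\QQ$-Cartier and $X_t$ is the canonical model of a minimal surface $S_t$ of general type for $t\ne0$. We shrink the disc freely and write $t$ also for the function $f$.\\
$K^2,\ c_2,\ \chi$: the numbers $K_{S_t}^2,\ c_2(S_t),\ \chi(\O_{S_t})$;\\
$e(\cdot)$: the topological Euler number;\\
$Z=Z_1+\dots+Z_d$: the non-normal locus of $X$, with normalization $\tZ$;\\
$\nu\colon Y=Y_1\sqcup\dots\sqcup Y_n\to X$: the normalization;\\
$D\subset Y$: the conductor, a reduced curve, with normalization $\tD$;\\
$L$: the ample class $K_Y+D=\nu^*K_X$, with restriction $L_i$ to $Y_i$;\\
$\tau$: the involution of the double cover $\tD\to\tZ$.

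Smooth points are counted among the quotient singularities. The local fundamental group of a quotient singularity $p$ is denoted by $G_p$.

\section{Known results and Inoue surfaces}\label{sec:known}

The pair $(Y,D)$ is log canonical. Hence every $p\in D$ is a quotient singularity of $Y$, and near $p$ the pair is $(\CC^2,D')/G_p$, where $G_p$ acts linearly, and freely outside the origin (see \cite[Section~3.3]{Ko13}). There are three types.
\begin{enumerate}[\upshape (I)]
\item $D'=\{z_2=0\}$ and $G_p$ is cyclic, possibly trivial.
\item $D'=\{z_1z_2=0\}$ and $G_p$ preserves both axes. Then $D$ has a node at $p$.
\item $D'=\{z_1z_2=0\}$ and $G_p$ exchanges the axes. Then $D$ is smooth at $p$.
\end{enumerate}
A point of $\tD$ is given the type of its image. The different $\Diff$ is the divisor on $\tD$ with coefficient $1-1/|G_p|$ at points of type (I), and with coefficient $1$ at points of types (II) and (III). The corners of $X$ are the images of the points with coefficient $1$.

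\begin{thm}[{\cite[Sections~4.1 and 5.1]{Ko13}}]\label{thm:gluing}
\leavevmode
\begin{enumerate}[\upshape (a)]
\item The pullback of $L$ to $\tD$ is $K_{\tD}+\Diff$, and $\Diff$ is $\tau$-invariant.
\item A section of $\nu_*\O_Y(mL)$ belongs to $\omega_X^{[m]}$ if and only if its Poincar\'e residue $s$, a meromorphic $m$-differential on $\tD$, satisfies $\tau^*s=(-1)^ms$.
\item $X$ is Cohen--Macaulay. In particular, any two local analytic components of $X$ at a point are joined by a chain of such components in which consecutive ones share a curve.
\end{enumerate}
\end{thm}

Let $U_i$ be the complement in $Y_i$ of $D$ and of the singular points that are not quotient singularities. The map $\nu$ embeds $U:=\bigsqcup U_i$ in $X$.

\begin{thm}\label{thm:bmy}
For each $i$ the following hold.
\begin{enumerate}[\upshape (a)]
\item {\upshape(\cite{KNS,Me,La})} $L_i^2\le 3\Bigl(e(U_i)-\sum_{p\in U_i}\bigl(1-1/|G_p|\bigr)\Bigr)$.
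\item {\upshape(\cite[Theorem~5.1]{Sa})} $H^k(Y_i,\O(K_{Y_i}+L_i))=0$ for $k>0$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:total}
The threefold $\X$ has rational singularities, also after a finite base change. Moreover $\chi(\omega_X)=\chi$ and $\chi(\omega_X^{[2]})=K^2+\chi$.
\end{prop}
\begin{proof}
By inversion of adjunction $(\X,X)$ is log canonical (see \cite[Theorem~5.1]{KSB}). Since $X$ is Cartier and the other fibers are canonical, $\X$ is canonical, and so its singularities are rational. A base change gives a family of the same kind.

The sheaves $\O_\X(mK_\X)$ are Cohen--Macaulay by \cite[Corollary~5.25]{KM}. Thus they are flat over the disc and restrict to $\omega_X^{[m]}$ on $X$. Their Euler characteristics can therefore be computed on $S_t$.
\end{proof}

We now recall Inoue's construction, in multiplicative coordinates. For $0<|q_i|<1$ let $E_i=\CC^*/q_i^{4\ZZ}$, and set
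$$\theta_0(z_i)=\sum_{k\ \mathrm{even}}q_i^{k^2}z_i^k,\qquad \theta_1(z_i)=\sum_{k\ \mathrm{odd}}q_i^{k^2}z_i^k .$$
The ratio $\theta_1/\theta_0$ is a constant multiple of the Legendre function of $E_i$. Put
\begin{align*}
\Phi&=\theta_1(z_1)\theta_1(z_2)\theta_1(z_3)-\theta_0(z_1)\theta_0(z_2)\theta_0(z_3),\\
\Psi&=\theta_1(z_3)\theta_1(z_4)-\theta_0(z_3)\theta_0(z_4).
\end{align*}

\begin{prop}[\cite{In}; see also \cite{BC11,BC12}]\label{prop:inoue}
Let $q_1,\dots,q_4$ be general.
\begin{enumerate}[\upshape (a)]
\item The surface $\{\Phi=\Psi=0\}\subset E_1\times E_2\times E_3\times E_4$ is smooth. It carries a free action of $\ZZ_2^5$ whose quotient is an Inoue surface with $p_g=0$ and $K^2=7$. The group preserves the divisors of $\Phi$ and $\Psi$, and acts on each factor by maps $z_i\mapsto\pm q_i^{2k}z_i^{\pm1}$.
\item The surface $\{\Phi=0\}\subset E_1\times E_2\times E_3$ is smooth. It carries a free action of $\ZZ_2^3$, by maps $z_i\mapsto\pm z_i^{\pm1}$, whose quotient is a Burniat surface with $p_g=0$ and $K^2=6$.
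\end{enumerate}
\end{prop}

\section{The components and the double curves of a stable limit}\label{sec:counts}

In this section $X$ is any stable limit. It has $n$ components and $d$ double curves. Let $v$ be the number of its corners. Let $b_0$ be the number of fixed points of $\tau$ of type (I), and let $b_1$ be the number of the other fixed points. We call the images in $X$ of the first kind \emph{pinch points}.

For $x\in Z$ define a graph $\Gamma_x$ whose vertices are the points of $\tD$ over $x$. Two distinct vertices are joined by an edge if $\tau$ exchanges them, and by an edge if they are the two branches of a node of $D$.

\begin{lem}\label{lem:graph}
The graph $\Gamma_x$ is connected, and $\Diff$ has the same coefficient at all its vertices. At most two vertices are fixed by $\tau$. If a vertex of type \textup{(I)} is fixed, then it is the only vertex and $X$ is unibranch at $x$.
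\end{lem}
\begin{proof}
The points of $\nu^{-1}(x)$ correspond to the local analytic components of $X$ at $x$. A curve shared by two components gives two vertices exchanged by $\tau$. So by Theorem~\ref{thm:gluing}~(c), every point of $\nu^{-1}(x)$ lies on $D$ and $\Gamma_x$ is connected. The coefficient of $\Diff$ is constant along both kinds of edges.

A vertex lies on at most one edge of each kind, so $\Gamma_x$ is a chain or a cycle. A fixed vertex is an end of a chain. A fixed vertex of type (I) lies on no edge at all.
\end{proof}

The first comparison with the nearby fiber is topological.

\begin{prop}\label{prop:euler}
We have $n+b_0\le c_2$.
\end{prop}
\begin{proof}
Let $F_x$ be the Milnor fiber of $f$ at $x\in X$. The function $x\mapsto e(F_x)$ is constructible. As $f$ is proper, its integral over $X$ with respect to the Euler number is $e(X_t)$ (see \cite[Sections~4.1 and 4.2]{Di}).

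At a smooth point of $X$ we have $e(F_x)=1$. At a general point of a double curve the family is $\{z_1z_2=t^k\}$ times a disc, so $e(F_x)=0$. Thus $e(F_x)$ agrees with the indicator function $\mathbf 1_U$ outside a finite set, and
\begin{equation}\label{eq:euler}
e(X_t)=\sum_{i=1}^n e(U_i)+\sum_{x\in X}\bigl(e(F_x)-\mathbf 1_U(x)\bigr).
\end{equation}
By Lemma~\ref{lem:milnor}, $e(F_x)\ge0$ for every $x$, and $e(F_x)\ge1$ where $X$ is unibranch. So every term of the last sum is non-negative. The $b_0$ pinch points lie outside $U$, and they are distinct and unibranch by Lemma~\ref{lem:graph}. Each of them contributes at least $1$.

Since $L_i^2>0$, Theorem~\ref{thm:bmy}~(a) shows that the integer $e(U_i)$ is positive. Hence $n+b_0\le e(X_t)\le e(S_t)=c_2$.
\end{proof}

The second comparison concerns the double curves. Call a point of $\tZ$ \emph{special} if it is a branch point of $\tD\to\tZ$ or lies under the support of $\Diff$. Let $g_j$ be the genus of the normalization $\tZ_j$ of $Z_j$, and let $s_j$ be the number of special points on $\tZ_j$.

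\begin{lem}\label{lem:stable}
We have $0<K_XZ_j\le 2g_j-2+s_j$. In particular $2g_j-2+s_j\ge1$ and $3g_j-3+s_j\ge0$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:gluing}~(a), $2K_XZ_j$ is the degree of $K_{\tD}+\Diff$ on the preimage of $\tZ_j$. By the Riemann--Hurwitz formula this is $2(2g_j-2)$ plus a contribution from each special point. The coefficients of $\Diff$ are at most $1$, so each contribution is at most $2$. Positivity follows from the ampleness of $K_X$.
\end{proof}

For $m=1,2$, let $\Q_m$ be the sheaf on $Z$ formed by the residues of sections of $\omega_X^{[m]}$. Theorem~\ref{thm:gluing}~(b) gives exact sequences
\begin{equation}\label{eq:residue}
\begin{aligned}
0\to\nu_*\O_Y(K_Y)\to{}&\omega_X\to\Q_1\to0,\\
0\to\nu_*\O_Y(K_Y+L)\to{}&\omega_X^{[2]}\to\Q_2\to0.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:residue}
We have
$$\chi(\Q_2)=\sum_{j=1}^d(3g_j-3+s_j)+v,\qquad \chi(\Q_1)\le\sum_{j=1}^d(g_j-1)+\frac{b_0}2+v .$$
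\end{lem}
\begin{proof}
Near $p\in D$, the sections of $\O_Y(mL)$ are the $G_p$-invariant sections of $m(K_{\CC^2}+D')$. Taking invariants is exact, so their residues are precisely the $G_p$-invariant sections of $\omega_{D'}^{\otimes m}$. Call the coefficient of $(dz/z)^m$ the leading coefficient. As $m$-differentials on $\tD$, the residues are characterized by the following conditions.
\begin{enumerate}[\upshape (I)]
\item The pole has order at most $\lfloor m(1-1/|G_p|)\rfloor$.
\item On both branches the pole has order at most $m$, and the two leading coefficients differ by the factor $(-1)^m$.
\item The pole has order at most $m$, and the leading coefficient is zero if $m$ is odd.
\end{enumerate}
The sheaf $\Q_m$ consists of the differentials $s$ that satisfy these conditions and $\tau^*s=(-1)^ms$. Let $\Q_m'\subset\Q_m$ be the subsheaf where all leading coefficients over corners vanish. Since $\Gamma_x$ is connected, one leading coefficient over a corner $x$ determines all the others. Hence $\Q_m/\Q_m'$ has length at most $1$ at each corner.

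Let $m=2$. Choose local coordinates at the vertices of $\Gamma_x$ which $\tau$ permutes up to sign. Then the differentials $(dz/z)^2$ define a local section of $\Q_2$. So $\Q_2/\Q_2'$ has total length $v$. The sheaf $\Q_2'$ consists of the invariant quadratic differentials with at most simple poles on the support of $\Diff$. At a fixed point of $\tau$, where $\tau(z)=-z$, such a differential is
$$h(z^2)\,dz^2=\frac{h(y)}{4y}\,dy^2,\qquad y=z^2,$$
with $h$ holomorphic and arbitrary. Thus $\Q_2'$ is the direct image of the sheaf of quadratic differentials on $\tZ$ with at most simple poles at the special points. The Riemann--Roch theorem gives the first formula.

Let $m=1$. Now $\Q_1'$ is the sheaf of anti-invariant holomorphic $1$-forms on $\tD$, and so
$$\chi(\Q_1')=\chi(\omega_{\tD})-\chi(\omega_{\tZ})=\sum_j(g_j-1)+\frac{b_0+b_1}2 .$$
An anti-invariant $1$-form has zero residue at a fixed point. Therefore $\Q_1=\Q_1'$ at every corner that lies under a fixed point. By Lemma~\ref{lem:graph} there are at least $b_1/2$ such corners. So $\Q_1/\Q_1'$ has length at most $v-b_1/2$, which gives the inequality.
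\end{proof}

The orders of the groups $G_p$ have disappeared from Lemma~\ref{lem:residue}. This is why the Cartier index plays no role below.

\begin{lem}\label{lem:adjoint}
For each $i$ we have $\chi(K_{Y_i}+L_i)\ge0$ and $\chi(K_{Y_i})-\chi(K_{Y_i}+L_i)\le1$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:bmy}~(b), $\chi(K_{Y_i}+L_i)=h^0(K_{Y_i}+L_i)$. If $h^0(K_{Y_i})>0$, then $L_i$ is linearly equivalent to an effective divisor. So $h^0(K_{Y_i}+L_i)\ge h^0(K_{Y_i})$ in all cases. On the other hand $\chi(K_{Y_i})\le h^0(K_{Y_i})+1$, because $h^2(K_{Y_i})=1$ by Serre duality.
\end{proof}

\begin{prop}\label{prop:double}
We have
$$\sum_{j=1}^d(2g_j-2+s_j)\le K^2+n+\frac{b_0}2\qquad\text{and}\qquad v\le K^2+\chi .$$
\end{prop}
\begin{proof}
By Proposition~\ref{prop:total}, $\chi(\omega_X^{[2]})-\chi(\omega_X)=K^2$. So Lemma~\ref{lem:residue} and \eqref{eq:residue} give
\begin{equation}\label{eq:difference}
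\sum_j(2g_j-2+s_j)-\frac{b_0}2\le\chi(\Q_2)-\chi(\Q_1)=K^2+\sum_i\bigl(\chi(K_{Y_i})-\chi(K_{Y_i}+L_i)\bigr).
\end{equation}
The last sum is at most $n$ by Lemma~\ref{lem:adjoint}. For the second assertion, Lemmas~\ref{lem:stable}, \ref{lem:residue} and \ref{lem:adjoint} give $v\le\chi(\Q_2)\le\chi(\omega_X^{[2]})=K^2+\chi$.
\end{proof}

\section{The proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Proposition~\ref{prop:euler}, and part (c) from Proposition~\ref{prop:double}. The two propositions, Lemma~\ref{lem:stable} and Noether's formula yield
\begin{equation}\label{eq:strong}
d\le\sum_{j=1}^d(2g_j-2+s_j)\le K^2+n+\frac{b_0}2\le K^2+c_2-\frac{b_0}2\le 12\chi .
\end{equation}
This proves (b).

For sharpness, let $C$ and $C'$ be stable curves of genera $g$ and $g'$ with $3g-3$ and $3g'-3$ nodes. Their product is a limit of products of smooth curves, with $\chi=(g-1)(g'-1)$, $K^2=8\chi$ and $c_2=4\chi$. It has $4\chi$ components, $12\chi$ double curves and $9\chi$ corners. Taking $g'=2$ gives every value of $\chi$.
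\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Equality holds throughout \eqref{eq:strong}. Thus $b_0=0$, $n=c_2$ and $2g_j-2+s_j=1$ for all $j$. Also, every term of the last sum in \eqref{eq:difference} equals $1$.

Since $L_i$ is Cartier, the Riemann--Roch theorem turns the last statement into $L_i(K_{Y_i}+L_i)=-2$. Moreover $\chi(\O_{Y_i})=\chi(K_{Y_i})\ge1$ by Lemma~\ref{lem:adjoint}. The conductor meets every $Y_i$ in a curve, so $h^2(L_i)=h^0(K_{Y_i}-L_i)=0$. It follows that
$$h^0(L_i)\ge\chi(\O_{Y_i})+\tfrac12L_i(L_i-K_{Y_i})\ge L_i^2+2 .$$
So $(Y_i,L_i)$ has $\Delta$-genus zero. By \cite[Chapter~I, \S\S4--5]{Fu}, $L_i$ embeds $Y_i$ as a surface of minimal degree: a plane, the Veronese surface, a smooth rational normal scroll, or a cone over a rational normal curve.

We claim that $D$ is a union of lines. The residue of a local generator of $\omega_X$ is anti-invariant and has a simple pole at each point over a corner. Hence $b_1=0$, and $\tD\to\tZ$ is \'etale. By Lemma~\ref{lem:stable}, $K_XZ_j=1$. So a component of $D$ has degree at most $2$ and is rational. Then each $\tZ_j$ is rational, the cover splits over it, and both components above it are lines.

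The Veronese surface contains no line. On a cone all lines pass through the vertex, where $D$ has at most two branches, whereas $L_iD=2L_i^2+2>2$. On a smooth scroll, the class $L_i-K_{Y_i}$ has degree $3$ on a ruling, so $D$ contains three lines that are not rulings. This happens only on the quadric. Thus $Y_i$ is a plane with four lines or a smooth quadric with six lines. The numbers of each are determined by $n=c_2$ and $\sum L_i^2=K^2$.
\end{proof}

The bounds in Theorem~\ref{thm:pg0} are the case $\chi=1$ of Theorem~\ref{thm:main}. The next two propositions supply the examples and so complete its proof. The smooth surfaces in the first one are those of \cite{BC04} with group $\ZZ_3^2$.

\begin{prop}\label{prop:quadric}
There is a stable limit of surfaces with $p_g=0$ and $K^2=8$ that has $4$ components, $12$ double curves and $9$ corners.
\end{prop}
\begin{proof}
For $|t|<1$ let $C_t\subset\PP^1\times\PP^1$ be the curve $(x^3-1)(y^3-1)=t$. It is smooth of genus $4$ for $t\ne0$, and $C_0$ consists of six lines with nine nodes. The group $G=\mu_3\times\mu_3$ acts by scaling $x$ and $y$. The curves $C_t$ avoid $\{0,\infty\}^2$, so only elements of the two factors of $G$ have fixed points on them.

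Let $(a,b)\in G$ act on $C_t\times C_t$ as $(a,b)$ on the first curve and as $(ab,ab^{-1})$ on the second. This action is free for all $|t|<1$. For $t\ne0$ the quotient has $\chi=1$ and $K^2=8$. It is regular because $C_t/G$ is rational, so $p_g=0$.

The surface $C_0\times C_0$ has $36$ components, $108$ double curves and $81$ corners. Every automorphism of $\PP^1$ or of $\PP^1\times\PP^1$ has a fixed point, so $G$ permutes each of these three sets freely.
\end{proof}

\begin{prop}\label{prop:five}
There is a stable limit of Inoue surfaces with five components, and a stable limit of Burniat surfaces with six components.
\end{prop}
\begin{proof}
Put $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(2,2,2,1)$. In Proposition~\ref{prop:inoue} take $q_i=\gamma_it^{\alpha_i}$ with general constants $\gamma_i$. For $w\in\RR^4$ give $t$ the weight $1$ and $z_i$ the weight $w_i$. Let $\Phi_w$ and $\Psi_w$ be the sums of the terms of lowest weight in $\Phi$ and $\Psi$, with $t$ set equal to $1$. Let $A_w,B_w\subset\RR^4$ be the spaces spanned by the differences of the exponents of $\Phi_w$ and of $\Psi_w$ respectively. Write $\mathbf e_1,\dots,\mathbf e_4$ for the standard basis.

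\paragraph{Step 1: the initial forms.}
We show that the exponents of $\Phi_w$ are affinely independent, that the same holds for $\Psi_w$, and that $A_w\cap B_w=0$.

Let $x_i$ be the lowest weight in $\theta_1(z_i)$ minus the lowest weight in $\theta_0(z_i)$. As a function of $w_i$ it has period $4\alpha_i$, and it equals $\alpha_i-|w_i|$ for $|w_i|\le2\alpha_i$. The initial form of $\theta_1(z_i)$ has two terms if $x_i=\alpha_i$, and that of $\theta_0(z_i)$ has two terms if $x_i=-\alpha_i$. In all other cases the initial forms are monomials. This leaves the following possibilities.
\begin{enumerate}[\upshape (i)]
\item Suppose $x_1+x_2+x_3\ne0$. Only one of the two products in $\Phi$ contributes, and at most one of its factors has two initial terms. So $\Phi_w$ is a monomial, or a binomial with $A_w=\RR\mathbf e_i$ and $|x_i|=2$.
\item Suppose $x_1+x_2+x_3=0$. Each of the values $2$ and $-2$ occurs at most once. Let $I=\{i\le3:|x_i|=2\}$. Then $\Phi_w$ has $|I|+2$ terms. The space $A_w$ is spanned by the $\mathbf e_i$ with $i\in I$ and by a vector $(k_1,k_2,k_3,0)$ with $k_1,k_2,k_3$ odd. So $\dim A_w=|I|+1$.
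\item Suppose $x_3+x_4\ne0$. Then $\Psi_w$ is a monomial, or a binomial with $B_w=\RR\mathbf e_4$. The latter occurs exactly when $x_4=1$ and $x_3<-1$, or $x_4=-1$ and $x_3>1$.
\item Suppose $x_3+x_4=0$. If $|x_4|<1$, then $\Psi_w$ is a binomial, and $B_w$ is spanned by a vector with nonzero last entry. If $|x_4|=1$, then $\Psi_w$ is a trinomial and $B_w=\RR\mathbf e_3+\RR\mathbf e_4$.
\end{enumerate}
Affine independence is now clear. The space $A_w\cap B_w$ can be nonzero only if $\Psi_w$ is a trinomial and $\mathbf e_3\in A_w$. But then $|x_3|=1$. In case (i) this gives $\mathbf e_3\notin A_w$. In case (ii) it forces $I$ to be a proper subset of $\{1,2\}$, and again $\mathbf e_3\notin A_w$.

Put $a=\dim A_w$ and $b=\dim B_w$. After dividing by monomials, the equations $\Phi_w=\Psi_w=0$ read
\begin{equation}\label{eq:pants}
1+y_1+\dots+y_a=1+y_{a+1}+\dots+y_{a+b}=0,
\end{equation}
where the $y_k$ are nonzero multiples of independent characters of $(\CC^*)^4$. This locus is empty if $ab=0$. Otherwise it is nonempty and smooth of codimension $2$.

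\paragraph{Step 2: the stable family.}
The loci where $(\Phi_w,\Psi_w)$ is constant are the open cells of a periodic decomposition $\Sigma$ of $\RR^4$ into rational polytopes. Its vertices are the points with $a+b=4$. After a base change that clears their denominators, Mumford's construction \cite{Mu} attaches to $\Sigma$ a toroidal degeneration $\mathcal A\to\mathbb D$ of $E_1\times\dots\times E_4$. The class $K_{\mathcal A}$ is trivial, the central fiber is reduced, and its torus orbits correspond to the cells of $\Sigma$ modulo periods.

The series $\Phi$ and $\Psi$ define Cartier divisors on $\mathcal A$ whose sum is relatively ample. On the orbit of the cell containing $w$, they are given by $\Phi_w$ and $\Psi_w$. By Step 1, their intersection $\widehat\X$ is transverse to every orbit. Therefore $\widehat\X$ is toroidal with reduced central fiber, and $K_{\widehat\X}$ is relatively ample by adjunction. So it is a family of stable surfaces.

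The group $G=\ZZ_2^5$ preserves $\Sigma$ and acts on $\widehat\X$ over the disc. After shrinking the disc, it acts freely outside the central fiber. A nontrivial element cannot fix a component of that fiber pointwise, since it has finite order and preserves the local equation $t$. So $\widehat\X\to\X:=\widehat\X/G$ is \'etale in codimension $1$. Hence the central fiber $X$ of $\X$ is reduced, $(\X,X)$ is log canonical and $K_\X$ is relatively ample. Thus $X$ is a stable limit of Inoue surfaces.

\paragraph{Step 3: the components.}
Choose five points $w$ at which $(x_1,x_2,x_3,x_4)$ takes the values
$$(2,-2,0,0),\quad(2,0,-2,1),\quad(0,2,-2,1),\quad(2,-1,-1,1),\quad(-1,2,-1,1).$$
The first three have $(a,b)=(3,1)$ and the last two have $(a,b)=(2,2)$. So all five are vertices of $\Sigma$, and by \eqref{eq:pants} each gives a component of the central fiber of $\widehat\X$. The group $G$ acts by maps $w_i\mapsto\pm w_i+2k\alpha_i$, which preserve $|x_i|$. The five vectors $(|x_1|,|x_2|,|x_3|)$ are distinct. Hence $X$ has at least five components, and exactly five by Theorem~\ref{thm:main}~(a).

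For Burniat surfaces, omit $E_4$ and $\Psi$. The group $\ZZ_2^3$ acts by $w_i\mapsto\pm w_i$ and preserves each $x_i$. The six permutations of $(2,0,-2)$ give six inequivalent vertices, and we conclude in the same way.
\end{proof}

\section{Lemmas on Milnor fibers}\label{sec:milnor}

Let $X\subset\X$ be a stable limit and fix $x\in X$. A finite base change alters neither $X$ nor the Milnor fibers. So we may assume that there is a resolution $\rho\colon\mathcal W\to\X$ whose central fiber $W_0$ is reduced with simple normal crossings (\cite{KKMS}).

Let $N$ be the intersection of a small open ball around $x$ in $\X$ with $\{|t|<\eta\}$, where $\eta$ is much smaller than the radius. Then $N$ is Stein and contractible, and $N\setminus X$ is a topological fiber bundle over the punctured disc. Its fiber is the Milnor fiber $F=F_x$. Let $X^1,\dots,X^r$ be the analytic components of $X\cap N$, and let $p_1,\dots,p_r$ be the corresponding points of $\nu^{-1}(x)$.

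Let $M$ be the group of meromorphic functions on $N$ that are holomorphic and invertible outside $X$. Set
$$\Lambda:=M\big/\bigl(\O(N)^*\cdot t^{\ZZ}\bigr).$$
Since $N$ is normal, the orders along the $X^j$ embed $\Lambda$ in $\ZZ^r/\ZZ(1,\dots,1)$.

The first lemma replaces the theorem of Greuel and Steenbrink \cite{GS} on smoothings of normal isolated singularities.

\begin{lem}\label{lem:units}
The dimension of $H^1(F,\QQ)$ is at most the rank of $\Lambda$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:total}, $R^1\rho_*\O_{\mathcal W}=0$. The exponential sequence then gives $R^1\rho_*\ZZ=0$. In particular $H^1(E,\QQ)=0$ for $E=\rho^{-1}(x)$.

Let $\psi$ be the complex of nearby cycles of $\QQ$ on $W_0$. The fibers of $\rho$ are connected and $\mathcal H^0\psi=\QQ$. So there are injections, compatible with the monodromy,
$$H^1(F,\QQ)\hookrightarrow H^1(\rho^{-1}F,\QQ)=\mathbb H^1(E,\psi)\hookrightarrow H^0(E,\mathcal H^1\psi).$$
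The monodromy is trivial on $\mathcal H^1\psi$, because $W_0$ is reduced with normal crossings. Hence it is trivial on $H^1(F,\QQ)$. By the Wang sequence, the restriction $H^1(N\setminus X,\QQ)\to H^1(F,\QQ)$ is surjective.

Put $\tN=\rho^{-1}N$. The Leray spectral sequence gives $H^1(\tN,\ZZ)=0$, $H^1(\tN,\O)=0$ and $H^1(N\setminus X,\ZZ)=H^1(\tN\setminus W_0,\ZZ)$. Thus a class in the last group is determined by its residues along the components of $W_0\cap\tN$. These residues form a divisor whose class in $H^2(\tN,\ZZ)$ is zero. Since $H^1(\tN,\O)=0$, it is the divisor of a function, which descends to some $u\in M$. So the given class is $\frac1{2\pi i}\,du/u$.

Finally, $t$ is constant on $F$, and every unit of $N$ has a logarithm. Therefore $\Lambda\otimes\QQ$ maps onto $H^1(F,\QQ)$.
\end{proof}

The rank bound in the next lemma is a relative of the bound on boundary components of log canonical singularities in \cite[Theorem~18.22]{Ko92}. We give a direct proof.

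\begin{lem}\label{lem:rank}
The rank of $\Lambda$ is at most $2$. If it equals $2$, then $H^2(F,\QQ)\ne0$.
\end{lem}
\begin{proof}
For $u\in M$ let $m_j$ be its order along $X^j$. As $X$ is reduced, $u/t^{m_j}$ restricts to a nonzero meromorphic function $u_j$ on the germ $(Y,p_j)$. Its divisor is supported on $D$. We claim that the homomorphism $u\mapsto\operatorname{div}(u_1)$ is injective on $\Lambda$.

Suppose that $u_j$ is a unit at $p_j$, and that another component $X^l$ shares a curve $C$ with $X^j$. Let $C_j$ and $C_l$ be the branches of $D$ over $C$ at $p_j$ and $p_l$. At a general point of $C$, the only components of $X\cap N$ are $X^j$ and $X^l$. If $m_l\ne m_j$, then $u/t^{m_j}$ or its inverse is holomorphic there and vanishes on $X^l$. Then $u_j$ has a zero or a pole along $C_j$, which is impossible. So $m_l=m_j$.

It follows that $u_l$ has order zero along $C_l$, and that $u_l|_{C_l}$ and $u_j|_{C_j}$ come from the same function on $C$. In particular $u_l|_{C_l}$ has a finite nonzero value at $p_l$. Now $D$ has at most one other branch at $p_l$, and $\operatorname{div}(u_l)$ is a multiple of it. If this multiple were nonzero, then $u_l$ or its inverse would be holomorphic and would vanish at $p_l$, a contradiction. Hence $u_l$ is a unit.

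By Theorem~\ref{thm:gluing}~(c), if $\operatorname{div}(u_1)=0$ then all the $m_j$ are equal, and $u$ is trivial in $\Lambda$. This proves the claim. Since $D$ has at most two branches at $p_1$, the rank of $\Lambda$ is at most $2$.

Assume that the rank is $2$. Then $p_1$ has type (II). Choose $u,u'\in M$ that are independent in $\Lambda$ and have order zero along $X^1$. On the local cover $\CC^2$ of $(Y,p_1)$, the functions $u_1$ and $u_1'$ are units times $z_1^az_2^b$ and $z_1^{a'}z_2^{b'}$, with $ab'\ne a'b$. A small torus $\{|z_1|=|z_2|=\delta\}$ defines a $2$-cycle $T$ in the smooth locus of $X\cap N$, and
$$\int_T\frac{du}{u}\wedge\frac{du'}{u'}=\pm(2\pi i)^2(ab'-a'b)\ne0 .$$
Near $T$ the function $t$ is a submersion, and $u$ and $u'$ are invertible. So $T$ can be pushed into a nearby fiber without changing the integral. Thus the cup product of the classes of $u$ and $u'$ is nonzero on $F$.
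\end{proof}

\begin{lem}\label{lem:milnor}
We have $e(F)\ge0$. If $X$ is unibranch at $x$, then $e(F)\ge1$.
\end{lem}
\begin{proof}
The space $F$ is nonempty and Stein of dimension $2$, so it has no rational cohomology above degree $2$. By Lemma~\ref{lem:units},
$$e(F)\ge1-\operatorname{rank}\Lambda+\dim H^2(F,\QQ).$$
The right-hand side is non-negative by Lemma~\ref{lem:rank}. If $r=1$, then $\Lambda=0$ and it is at least $1$.
\end{proof}

\end{document}
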